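\documentclass[twocolumn,aps,fleqn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Landau-Zener exponent of interacting systems quenched through gapless phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear quench of free fermions can cross a gapless phase and leave exponentially few defects if the term that closes the gap commutes with the rest of the Hamiltonian. We prove that the exponential law survives every sufficiently weak, finite-range, translation-invariant interaction that conserves particle number, as long as the indirect gap between the two bands stays open. The bound holds in any dimension and uniformly in the system size. Its exponent is an integral, over imaginary fields, of the smaller of the direct gap and twice the indirect gap. For a dimerized XY chain with three-spin exchange and a weak Ising coupling, we prove a matching lower bound for most values of that coupling. The weak-coupling exponent equals the free one up to a threshold of the three-spin exchange, is strictly smaller beyond it, and vanishes at a second threshold. The free exponent does not depend on this exchange at all.
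\end{abstract}

\maketitle

How many defects a slow quench leaves behind is a basic question in the dynamics of quantum many-body systems. When a parameter is varied as $t/\tau$ through a quantum critical point, the Kibble-Zurek argument \cite{kz,qkz} predicts a density $n\sim\tau^{-d\nu/(\nu z+1)}$ in $d$ dimensions, with $\nu$ and $z$ the critical exponents. Chowdhury, Divakaran and Dutta \cite{cdd} found an exception: in a free-fermion chain whose gapless phases are produced by a term commuting with the drive, $n$ falls exponentially with $\tau$. They left open the problem of finding an interacting example. The recent examples of Jafari and Akbari \cite{ja} are also free. For interacting gapped systems, adiabatic theorems uniform in the volume hold to every order in $1/\tau$ \cite{bdf}, and Bachmann, Maier and Young \cite{bmy} have reached an error $\exp(-{\rm const}\,\tau^{a})$ for every $a<1/(9d+3)$. These theorems do not need weak coupling, but they give neither an exponential law nor its rate.

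Here we establish the exponential law for weakly interacting two-band systems, with an explicit exponent. The term responsible for the gapless phase need not commute with the interaction. We first give the general argument. We then show that the exponent is sharp for an interacting version of the chain of Ref.~\cite{cdd}, where an arbitrarily weak interaction can change it by a finite amount. The use of complex time goes back to Dykhne \cite{dykhne}, and was applied heuristically to the Hubbard chain in Ref.~\cite{oka}. Convergent fermionic expansions were used for spectral gaps in Ref.~\cite{ds} and, after a Wick rotation, for weak adiabatic driving in Ref.~\cite{glmp}. The main new step is to extract the many-particle tunneling exponent from such an expansion.

Consider a periodic lattice of $L^d$ cells, each with two fermionic orbitals $a$ and $b$, and the Hamiltonian
\begin{align}
H(\lambda)&=\sum_k\psi_k^\dagger h_k\psi_k+gV,\nonumber\\
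h_k&=c(k)\hat 1+\frac12\begin{pmatrix}\lambda&\Delta(k)\\ \Delta(k)^*&-\lambda\end{pmatrix},
\label{ham}
\end{align}
where $\psi_k^\dagger=(a_k^\dagger,b_k^\dagger)$. The functions $c$ and $\Delta$ are trigonometric polynomials, $c$ is real, and $\Delta_0=\min_k|\Delta(k)|>0$. The interaction $V$ is the sum of the translates of any fixed Hermitian polynomial in the fermion operators that conserves the total particle number. We take $L$ larger than twice the range of $H$. The free bands are $c(k)\pm E_k/2$, with $E_k=\sqrt{\lambda^2+|\Delta(k)|^2}$.

The field is swept as $\lambda=t/\tau$ from $-\infty$ to $+\infty$. The initial ground state $|-\rangle$ has one fermion on every $a$ orbital, and the final ground state $|+\rangle$ has one on every $b$ orbital. A defect is a fermion left on $a$. With $N=\sum_xa_x^\dagger a_x$, the defect density $n_L$ is the final value of $\langle N\rangle/L^d$, and $n=\lim_{L\to\infty}n_L$. For $g=0$, mode $k$ is excited with the Landau-Zener probability $p_k=e^{-\pi\tau|\Delta(k)|^2/2}$ \cite{lz}. The free exponent is therefore $S_0=\pi\Delta_0^2/2$, whatever $c(k)$ may be \cite{norm}.

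To describe the interacting case, put $\lambda=iy$ with $0\le y\le\Delta_0$ and define
\begin{align}
I(y)&=\min_p\Big[\frac{E_p}{2}+c(p)\Big]+\min_q\Big[\frac{E_q}{2}-c(q)\Big],\nonumber\\
G(y)&=\min\Big\{\sqrt{\Delta_0^2-y^2},\;2I(y)\Big\}.
\label{gaps}
\end{align}
We assume that the indirect gap $I(0)$ is positive. This allows a band to cross zero energy, so that $H$ can be gapless. The function $I$ decreases strictly and has a zero $y_*\le\Delta_0$. For $y\le y_*$, any set of $j\ge1$ particles and $j$ holes with zero total momentum has excitation energy
\begin{equation}
\Omega(iy)\ge G(y).
\label{kin}
\end{equation}
Indeed, a single pair must be vertical, and $j\ge2$ pairs cost at least $2I$. The exponent is
\begin{equation}
S=2\int_0^{y_*}G(y)\,dy\le S_0 .
\label{S}
\end{equation}

Our first result is that for every $\epsilon>0$ there are $g_0>0$ and $\tau_0$, independent of $L$, such that
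\begin{equation}
n_L\le e^{-(S-\epsilon)\tau}\quad\text{for }|g|\le g_0,\ \tau\ge\tau_0 .
\label{upper}
\end{equation}
The second is a converse. Given $\epsilon,\eta>0$, for every sufficiently small $r>0$ and all sufficiently large $\tau$,
\begin{equation}
n\ge e^{-(S+\epsilon)\tau}
\label{lower}
\end{equation}
for all $g\in[-r,r]$ outside a set of length $\eta r$, which may depend on $\tau$. We prove Eq.~(\ref{lower}) for every $V$ when $S=S_0$, and for the spin chain introduced below whenever $I(0)>0$. In what follows, $C$ denotes constants independent of $\tau$, $L$ and $g$.

We begin by reducing the problem to moderate sizes. At half filling $H=\lambda N+K$ up to a scalar, where $K$ has finite range. For any integer $P\ge2$ and $|\lambda|\ge1$, a Schrieffer-Wolff construction \cite{sw} gives a unitary $Y=\exp\sum_{j=1}^P\lambda^{-j}Y_j$ with
\begin{align}
&YHY^\dagger+i\tau^{-1}Y'Y^\dagger=H_N+Q,\quad [H_N,N]=0,\nonumber\\
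&\|Q\|+\|[Q,N]\|\le C_PL^d|\lambda|^{-P}.
\label{dress}
\end{align}
To see this, note that the term of order $\lambda^{1-j}$ on the left is $[Y_j,N]+O_j$, where $O_j$ has finite range and is built from $K$ and $Y_1,\dots,Y_{j-1}$. Let $O_j^{(l)}$ be the part of $O_j$ that changes $N$ by $l$. The choice $Y_j=\sum_{l\ne0}O_j^{(l)}/l$ leaves only $O_j^{(0)}$. The Taylor remainder consists of finite-range extensive operators conjugated by $Y^u$, $0\le u\le1$. This gives the bound on $Q$, and the Lieb-Robinson bound \cite{lr} gives the one on $[Q,N]$. The construction also works if the couplings in $K$ depend on $\lambda$ with bounded derivatives of every order.

Since $Q$ is integrable, there are normalized solutions $\Psi^\sigma$, $\sigma=\pm$, that approach $|\sigma\rangle$ up to a phase as $\lambda\to\sigma\infty$. In the dressed state $Y\Psi^-$, the density $\langle N\rangle/L^d$ changes by at most $C_P\tau\Lambda^{1-P}$ on each of the half-lines $|\lambda|\ge\Lambda$. To this accuracy, $n_L$ is the expectation of $a_0^\dagger a_0$ in the dressed state at $\Lambda$.

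Choose $\Lambda=L/(C\tau)$ with $C$ large, and evolve this observable back to $-\Lambda$. The on-site term $\lambda N$ does not affect the Lieb-Robinson velocity. Up to an error exponentially small in $L$, the result is thus an operator of norm one in a cube of side $L/2$, and it is the same operator for all sizes $L'\ge L$. By translation invariance, the dressed state at $-\Lambda$ differs from $|-\rangle$ in that cube with probability at most $C_PL^d\tau\Lambda^{1-P}$. Hence
\[
|n_{L'}-n_L|\le C_P\big[L^d\tau(\tau/L)^{P-1}\big]^{1/2},
\]
and $n$ exists. Since $P$ is arbitrary, for any $\delta,M>0$ and large $\tau$ we have
\begin{equation}
|n_{L'}-n_{L_\tau}|\le e^{-M\tau}\quad\text{for }L'\ge L_\tau=\lceil e^{\delta\tau}\rceil .
\label{size}
\end{equation}

For sizes up to $L_\tau$ it is enough to know the probability of finding no defect, $F=|\langle\Psi^+|\Psi^-\rangle|^2$. In terms of the rate function $f=-L^{-d}\ln F$, a quantity also studied in Ref.~\cite{mmk},
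\begin{equation}
L^{-d}(1-F)\le n_L\le1-F\le L^df .
\label{nf}
\end{equation}

We compute $f$ on a complex contour. Fix $0<y_1<y_2<y_*$, and an angle $\theta\in(0,\pi/4)$ so small that $y_1^2\cos^2\theta\le y_2^2\cos2\theta$. The path ${\cal C}_\sigma$ comes in along the ray
\[
\lambda=iy_1+\sigma\varrho\,e^{i\sigma\theta},\qquad R\ge\varrho\ge0,
\]
and then descends from $iy_1$ to $0$. On it ${\rm Re}\,\lambda^2\ge-y_2^2$.

Start a solution at the far end of ${\cal C}_\sigma$ in a state that tends to $|\sigma\rangle$ as $R\to\infty$. We claim that at fixed $L$ and $\tau$ its direction at $\lambda=0$ tends to that of $\Psi^\sigma$. Solutions are entire in $\lambda$, so we may instead descend vertically to the real point $x=\sigma R\cos\theta$. Let $\rho$ be the ratio of the norms of the components orthogonal and parallel to $|\sigma\rangle$. During the descent $\dot\Psi=-H\Psi$, and the Hermitian part of $H$ is $xN+K$. Therefore
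\[
\dot\rho\le-|x|\rho+\|K\|(1+\rho)^2,
\]
and the value of $\rho$ at $x$ tends to zero. Unitarity on the real axis proves the claim. It follows that
\begin{equation}
F=\lim_{R\to\infty}\frac{Z_{+-}Z_{-+}}{Z_{++}Z_{--}},
\label{ratio}
\end{equation}
where $Z_{\sigma'\sigma}$ is the overlap of two such solutions at $\lambda=0$. Equivalently, it is the amplitude for propagating along ${\cal C}_\sigma$ and then outward along the complex conjugate of ${\cal C}_{\sigma'}$.

Parametrize this contour by $s$, equal to $\tau$ times the signed arc length from $\lambda=0$. Then $d\Psi/ds=-\omega H\Psi$ with $\omega=i\tau\,d\lambda/ds$. We have $\omega=1$ on the vertical segment and $\omega=\sin\theta-i\sigma\cos\theta$ on the upper ray. Writing $\Delta=|\Delta|e^{i\phi}$, we diagonalize $h_k$ by
\begin{align}
&T_k=e^{\vartheta J/2},\qquad J=\begin{pmatrix}0&-e^{i\phi}\\ e^{-i\phi}&0\end{pmatrix},\nonumber\\
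&\vartheta=\pi/2-\arctan(\lambda/|\Delta|).
\label{frame}
\end{align}
The columns $T_ke_1$ and $T_ke_2$ belong to the upper and lower band. For ${\rm Re}\,\lambda^2\ge-y_2^2$, the matrices $T_k^{\pm1}$ and $\partial_\lambda T_k$ and the gradient $\nabla_kE_k$ are bounded, as are all their $k$-derivatives. We take the filled lower band as the vacuum and as the state at both ends of the contour.

In this frame the generator is
\begin{equation}
\omega\sum_{k,\pm}\xi_k^\pm\hat n_k^\pm+W(s),\quad \xi_k^\pm=\frac{E_k}2\pm[c(k)-\mu],
\label{gen}
\end{equation}
where $\hat n^\pm$ count particles and holes. We have dropped scalars, which cancel in Eq.~(\ref{ratio}). The operator $W$ contains the interaction and the derivative of the frame. It is a normal-ordered polynomial of bounded degree that conserves charge and momentum. By smoothness in $k$, its position-space coefficients, summed in modulus with one position fixed, are bounded by
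\[
w=C(|g|+1/\tau).
\]

At half filling $\mu$ is arbitrary. We choose it so that both $\xi^\pm_k(iy_2)\ge I(y_2)/2$. On the whole contour ${\rm Re}\,E_k\ge E_k(iy_2)$, and on the upper ray $\sigma\,{\rm Im}\,E_k\ge0$. Using complex conjugation for the lower ray, we find everywhere
\begin{equation}
{\rm Re}(\omega\xi_k^\pm)\ge\kappa=\tfrac12I(y_2)\sin\theta>0 .
\label{damp}
\end{equation}
All excitations are thus damped along the contour.

We now expand the logarithm in truncated, time-ordered vacuum expectations:
\[
\ln Z_{\sigma'\sigma}=\sum_{m\ge1}\frac{(-1)^m}{m!}\int d^ms\,\langle W(s_1);\dots;W(s_m)\rangle .
\]
The propagators vanish for $s\le s'$, and for $s>s'$ they are
\begin{equation}
\Gamma^\pm(x;s,s')=L^{-d}\sum_ke^{\pm ik\cdot x}e^{-\int_{s'}^s\omega\xi_k^\pm}.
\label{prop}
\end{equation}
A configuration of times with no vertex on the upper ray does not depend on $\sigma$ and cancels in Eq.~(\ref{ratio}). The same holds for the lower ray and $\sigma'$. So $f=\lim_{R\to\infty}\sum_mf_m$, where $f_m$ contains only configurations with vertices on both rays.

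To bound $f_m$, we replace $\omega=1$ on the vertical segment by a complex variable $z$, in the propagators only. We let ${\rm Re}\,z\ge z_0$ for a small $z_0\in(0,1)$, and obtain two estimates of $f_m(z)$.

The first is uniform in $L$, $R$ and $\tau$. Each $k$-derivative of the last exponential in Eq.~(\ref{prop}) costs a factor of at most $C|1+z|(1+|s-s'|)$. Taking $d+1$ derivatives and periodizing gives
\begin{equation}
\sum_x|\Gamma^\pm|\le C|1+z|^{d+1}e^{-z_0\kappa|s-s'|/2}.
\label{decay}
\end{equation}
We use the fermionic tree formula \cite{tree}. It writes a truncated expectation of $m$ even monomials as a signed sum over sets of $m-1$ contractions that join them into a tree. Each term is the product of these propagators and a probability average of a determinant. The determinant is that of the propagators between the remaining fields, with the entries between monomials $i$ and $j$ multiplied by a scalar product ${\bf t}_i\cdot{\bf t}_j$ of unit vectors.

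Give the fermions an auxiliary index, and put those of monomial $i$ in the state ${\bf t}_i$. By Wick's theorem the determinant is then a vacuum expectation of fermion operators of norm one, separated by free evolutions. These evolutions are contractions by Eq.~(\ref{damp}), so the determinant has modulus at most one (compare Ref.~\cite{ps}).

There are $m^{m-2}\le e^mm!$ trees, and at most $C^m$ ways to choose the contracted fields. We sum over positions starting from the leaves, using Eq.~(\ref{decay}). Since the times lie on both sides of zero, $|s_1|$ is at most the sum of $|s_i-s_j|$ over the tree. All $m$ time integrals therefore converge, and
\begin{equation}
|f_m(z)|\le(Cw)^m|1+z|^{(d+1)m},
\label{first}
\end{equation}
with $C$ independent of $m$ and $R$. At finite $R$ the same estimate, with one unrestricted time integral, shows that each series for $\ln Z_{\sigma'\sigma}$ converges when $w$ is small.

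The second estimate is not uniform, but it has the right exponent. At fixed $L$, $R$, $\tau$ and $m$, write $f_m$ as a finite sum of connected Feynman diagrams in momentum space. In each, $z$ enters only through the factor $\exp(-z\tau\int_{-y_1}^{y_1}\Omega\,dy)$, where $\Omega$ is the total energy of the lines present at $\lambda=iy$. There are always such lines, because the diagram joins the two rays. They have zero total charge and momentum, so Eq.~(\ref{kin}) applies. With $S_1=2\int_0^{y_1}G\,dy$, the holomorphic function
\[
e^{z\tau S_1}f_m(z)\,(1+z)^{-(d+1)m}
\]
is therefore bounded on ${\rm Re}\,z\ge z_0$.

A bounded holomorphic function in a half-plane is bounded by its supremum on the edge. Using Eq.~(\ref{first}) there, we obtain
\[
|f_m(1)|\le(2^{d+1}Cw)^me^{-(1-z_0)S_1\tau}.
\]
Choose $y_1$ and $z_0$ so that $(1-z_0)S_1\ge S-\epsilon$. Then choose $g_0$ and $\tau_0$ so that $2^{d+1}Cw\le1/2$. The limit $R\to\infty$ exists by dominated convergence, and the sum is real for real $g$ by the reflection symmetry of the contours. None of these estimates requires real $g$. Thus $f$ extends holomorphically, with
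\begin{equation}
|f(g)|\le e^{-(S-\epsilon)\tau}\quad\text{for complex }|g|\le g_0,
\label{fbound}
\end{equation}
for all $L$ and $\tau\ge\tau_0$. Together with Eqs.~(\ref{size}) and (\ref{nf}) for small $\delta$, this proves Eq.~(\ref{upper}).

Analyticity also reduces the lower bound to a single value of the coupling. Suppose that for every $\epsilon>0$, all small $\delta$ and all large $\tau$, there is a real $g_1$, tending to zero as $\tau\to\infty$, such that
\begin{equation}
1-F(g_1)\ge e^{-(S+\epsilon)\tau}\quad\text{at }L=L_\tau .
\label{seed}
\end{equation}
We apply Cartan's estimate \cite{levin}. It states that if $\varphi$ is holomorphic for $|u|\le2e\ell$, with $\varphi(0)=1$ and $|\varphi|\le M$, then for $0<\eta<1$
\[
\ln|\varphi(u)|\ge-h\ln M,\qquad h=2+\ln(3e/2\eta),
\]
for $|u|\le\ell$ outside discs whose radii sum to at most $4\eta\ell$.

Take $\varphi(u)=f(g_1+u)/f(g_1)$ and $\ell=2r$, with $|g_1|\le r\le g_0/12$. If $L_\tau^d\le e^{\epsilon\tau}$, Eqs.~(\ref{nf}), (\ref{fbound}) and (\ref{seed}) allow $M=e^{3\epsilon\tau}$. Hence $f\ge e^{-(S+2\epsilon+3h\epsilon)\tau}$ on $[-r,r]$ outside a set of length $16\eta r$. For small $\epsilon$ we also have $L_\tau^df\le1$, so $n_{L_\tau}\ge f/2$. After renaming $\epsilon$ and $\eta$, Eq.~(\ref{size}) gives Eq.~(\ref{lower}). If $S=S_0$, the Landau-Zener formula supplies Eq.~(\ref{seed}) with $g_1=0$, which settles that case.

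We turn to the dimerized XY chain of Ref.~\cite{cdd}, and add an Ising coupling on its strong bonds:
\begin{align}
H={}&-\frac\lambda4\sum_l(-1)^l\sigma_l^z+\frac14\sum_lJ_l(\sigma_l^x\sigma_{l+1}^x+\sigma_l^y\sigma_{l+1}^y)\nonumber\\
&-\frac\alpha4\sum_l(\sigma_l^x\sigma_{l+1}^z\sigma_{l+2}^x+\sigma_l^y\sigma_{l+1}^z\sigma_{l+2}^y)\nonumber\\
&+\frac g4\sum_j(1+\sigma_{2j-1}^z)(1+\sigma_{2j}^z).
\label{chain}
\end{align}
Here $J_l=1$ for odd $l$, $J_l=\gamma\in(0,1)$ for even $l$, and $\alpha\ge0$. With periodic conditions on the Jordan-Wigner fermions, this is Eq.~(\ref{ham}) with $c=\alpha\cos k$, $\Delta=1+\gamma e^{-ik}$ and $V=\sum_ja_j^\dagger a_jb_j^\dagger b_j$. The three-spin term does not commute with $V$.

At imaginary field both $E_k/2\pm\alpha\cos k$ are concave in $\cos k$, so their minima lie at $k=0$ or $\pi$. This gives $I=\min\{E_\pi,\frac12(E_\pi+E_0)-2\alpha\}$, and $I(0)>0$ exactly when $\alpha<1/2$. With $[x]_+=\max(x,0)$, the exponent is
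\begin{align}
&S=2\int_0^{1-\gamma}\big[E_\pi-[4\alpha-E_0]_+\big]_+\,dy,\nonumber\\
&E_{0,\pi}=\sqrt{(1\pm\gamma)^2-y^2}.
\label{Schain}
\end{align}
The smallest value of $E_0$ in this integral is $2\sqrt\gamma$. Consequently
\begin{align}
&S=S_0=\tfrac\pi2(1-\gamma)^2&&\text{for }\alpha\le\sqrt\gamma/2,\nonumber\\
&0<S<S_0&&\text{for }\sqrt\gamma/2<\alpha<1/2,
\label{regimes}
\end{align}
and $S\simeq\frac43\sqrt{1-\gamma^2}\,(2-4\alpha)^{3/2}$ as $\alpha$ approaches $1/2$. For $\alpha\ge1/2$, Eq.~(\ref{Schain}) gives $S=0$, and we set $y_*=0$.

The interacting chain does cross a gapless region if $(1-\gamma)/2<\alpha<1/2$. On any closed interval where $\lambda^2<4\alpha^2-(1-\gamma)^2$, the free ground state fills the lower band and part of the upper band. States with at most $L$ fermions, or with $2L$ fermions, lie higher by an amount proportional to $L$. Since $\|gV\|\le|g|L$, for small $g$ every ground state still has a noninteger number of fermions per cell. The Lieb-Schultz-Mattis theorem \cite{lsm} then gives a second level within $C/L$ of the lowest one. For example, at $\gamma=1/2$ the quench crosses such a region for $1/4<\alpha<1/2$, and the free exponent survives up to $\alpha=\sqrt2/4$.

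It remains to prove Eq.~(\ref{seed}) for $\alpha>\sqrt\gamma/2$. We include $\alpha\ge1/2$, since the argument does not use Eq.~(\ref{fbound}). Set $L=L_\tau$ and fix $y_3\in(y_*,\Delta_0)$. From now on, an energy integrated between real limits is evaluated at $\lambda=iy$.

In the half-strip $\sigma\,{\rm Re}\,\lambda\ge0$, $|{\rm Im}\,\lambda|\le y_3$, the two-level equation with $c$ omitted has solutions, orthonormal on the real axis, of the form
\begin{align}
u_k^\sigma&=e^{\frac{i\tau}2\int_0^\lambda E_k}\,[T_ke_2+O(1/\tau)],\nonumber\\
v_k^\sigma&=e^{-\frac{i\tau}2\int_0^\lambda E_k}\,[T_ke_1+O(1/\tau)].
\label{wkb}
\end{align}
This is the usual WKB estimate \cite{olver}. For $u$, write the Volterra equation in the frame (\ref{frame}), starting from $\sigma\infty$. Points above the real axis are reached horizontally, and points below it by following the real axis and then descending. The kernel $e^{-i\tau\int E_k}$ has modulus at most one on these paths, and one integration by parts gives the error. Then set $v(\lambda)=(u_2(\lambda^*)^*,-u_1(\lambda^*)^*)$.

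By the Landau-Zener formula, phases can be chosen so that the solutions for $\sigma=\pm$ differ by $O(\sqrt{p_k})$ at $\lambda=0$. By Gronwall's inequality in the frame (\ref{frame}), the difference grows by at most $C\exp(\frac\tau2\int_0^{|y|}E_k)$ on the way to $\lambda=iy$. Since $\sqrt{p_k}=\exp(-\tau\int_0^{|\Delta(k)|}E_k)$, the brackets in Eq.~(\ref{wkb}) for $\sigma=\pm$ differ there by at most
\begin{equation}
C\exp\Big(-\tau\int_{|y|}^{\Delta_0}E_\pi\Big).
\label{jump}
\end{equation}

Form Slater determinants from these solutions. Label them by their sets $X$ of particles and holes, with $0$ the vacuum and $\Omega_X$ the excitation energy. Subtract from $V$ its vacuum expectation value, which changes only a phase. The interaction-picture matrix elements continue analytically to the half-strips as
\begin{equation}
V^\sigma_{X'X}=m^\sigma_{X'X}(\lambda)\,e^{i\tau\int_0^\lambda(\Omega_{X'}-\Omega_X)} .
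\label{me}
\end{equation}
Here $|m^\sigma|\le L^C$, and $|m^+-m^-|$ on the imaginary axis is at most $L^C$ times (\ref{jump}).

Next, replace $g$ by $g\chi(\lambda)$, where $\chi=(1+e^{-2L}\cosh\lambda)^{-1}$. For $|{\rm Im}\,\lambda|\le1$ this function is analytic and bounded by one, and the integral of its modulus along a horizontal line is $O(L)$. It equals $1+O(e^{-L})$ for $|{\rm Re}\,\lambda|\le L+1$. By Eq.~(\ref{dress}) with $\Lambda=L$, the replacement changes $F$ by at most $C_P\tau L^{2-P}$, which is less than $e^{-S_0\tau}$ for large $P$.

Let ${\cal A}_X(g)$ be the amplitude for $0\to X\ne0$ generated by the matrix $g\chi V^\sigma$, with $\sigma={\rm sgn}\,\lambda$. The two Slater bases differ by a unitary $1+O(Le^{-S_0\tau/2})$. For real $g$, therefore,
\[
|{\cal A}_X(g)|\le\sqrt{1-F(g)}+CLe^{-S_0\tau/2}.
\]
The function ${\cal A}_X=\sum_jg^j{\cal A}_X^{(j)}$ is entire and bounded by $\exp(C|g|\tau L^2)$. For $|g|\le g_2=1/(\tau L^3)$ it differs from its Taylor polynomial of degree $P$ by $O(L^{-P})$. All norms on polynomials of a fixed degree are equivalent, so for $j=1,2$
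\begin{equation}
\max_{-g_2\le g\le g_2}|{\cal A}_X|\ge C_P^{-1}g_2^j\,|{\cal A}_X^{(j)}|-CL^{-P}.
\label{taylor}
\end{equation}
Since $S<S_0$, Eq.~(\ref{seed}) follows once we find, for each $\epsilon>0$, a final state with
\begin{equation}
|{\cal A}_X^{(j)}|\ge L^{-C}e^{-(S/2+\epsilon)\tau},\qquad j=1\text{ or }2.
\label{goal}
\end{equation}
Call a term negligible if it is at most $L^Ce^{-(S/2+\beta)\tau}$, with $C$ and $\beta>0$ independent of $\delta$ and of the final state. Such terms do not affect Eq.~(\ref{goal}) when $\epsilon$ and $\delta$ are small.

For $0\le{\rm Im}\,\lambda\le y_3$, define the horizontal integrals
\begin{align*}
B_X^\sigma(\lambda)&=\int_{\sigma\infty}^\lambda\chi V_{X0}^\sigma\,d\lambda',\\
A_X(y)&=B_X^-(iy)-B_X^+(iy).
\end{align*}
In this region ${\rm Im}\,\Omega_X$ has the sign of ${\rm Re}\,\lambda$, so
\begin{equation}
|B_X^\sigma(\lambda)|\le L^C\big|e^{i\tau\int_0^\lambda\Omega_X}\big| .
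\label{B}
\end{equation}
By Cauchy's theorem $B_X^\sigma$ is a primitive of $\chi V_{X0}^\sigma$, and Eq.~(\ref{jump}) gives
\begin{equation}
\Big|\frac{dA_X}{dy}\Big|\le L^C\exp\Big(-\tau\int_0^y\Omega_X-\tau\int_y^{\Delta_0}E_\pi\Big).
\label{shift}
\end{equation}
The right side is negligible as long as $y\le y_3$ and $\Omega_X(iy)\ge0$. Indeed, by Eq.~(\ref{kin}) the two integrals add up to at least $S/2+\int_{y_3}^{\Delta_0}E_\pi$.

Let $X$ have particles $p_1,p_2$ and holes $q_1,q_2$, and suppose $\Omega_X(iy_X)=0$ with $0<y_X<y_3$. On the line ${\rm Im}\,\lambda=y_X$, the modulus of $e^{i\tau\int_0^\lambda\Omega_X}$ has a single, Gaussian, maximum at the saddle point $iy_X$. The operator $V$ moves two fermions from spinors $w_1,w_2$ to $w_3,w_4$, conserving momentum, with amplitude $\pm L^{-1}\det(w_3,w_4)^*\det(w_1,w_2)$. Laplace's method therefore yields
\begin{align}
A_X(y_X)={}&\pm\frac1L\sqrt{\frac{2\pi}{\tau|\Omega_X'|}}\;e^{-\tau\int_0^{y_X}\Omega_X}\nonumber\\
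&\times\big[D_{p_1p_2}D_{q_1q_2}+O(1/\tau)\big],
\label{saddle}
\end{align}
where $\Omega_X'$ and $D_{kk'}=\det(T_ke_2,T_{k'}e_2)$ are evaluated at $iy_X$. From Eq.~(\ref{frame}),
\begin{equation}
D_{k,-k}=i\gamma\sin k/E_k .
\label{D}
\end{equation}
By antisymmetry, $D_{kk'}$ is thus $k-k'$ times a smooth nonzero function when both momenta are near $0$, or both near $\pi$.

If $4\alpha\ge1+\gamma$, the first order suffices. Take particles $\pm p$ and holes $\pm q$, with fixed $p,q\in(0,\pi)$ rounded to allowed momenta. Then $\Omega_X=E_p+E_q+2\alpha(\cos p-\cos q)$, and the prefactor in Eq.~(\ref{saddle}) is nonzero. By Eq.~(\ref{shift}), ${\cal A}_X^{(1)}=-i\tau A_X(0)$ differs negligibly from $-i\tau A_X(y_X)$. For $\alpha<1/2$ we have $G=E_\pi+E_0-4\alpha$ throughout $[0,y_*]$, so $\int_0^{y_X}\Omega_X\to S/2$ as $(p,q)\to(\pi,0)$. For $\alpha\ge1/2$, continuity lets us choose $p,q$ with $\Omega_X(0)$ positive and arbitrarily small, and the integral then tends to zero. In both cases Eq.~(\ref{goal}) holds.

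In the remaining window, $2\sqrt\gamma<4\alpha<1+\gamma$, there is a point $y_c\in(0,y_*)$ where $E_0=4\alpha$. Below it $G=E_\pi<2I$, and above it $G=2I<E_\pi$. The dominant process now creates two pairs and converts them into one at $y_c$. Take as final state a single pair at momentum $k=\pi+\zeta$, with $\zeta>0$ small and fixed. Its second-order amplitude is
\[
{\cal A}_k^{(2)}=-\tau^2\sum_X\int d\lambda\,\chi V_{kX}\int_{-\infty}^\lambda d\lambda'\,\chi V_{X0},
\]
where $X$ has one or two pairs. The inner integral is $B_X^-$ for $\lambda<0$ and $B_X^++A_X(0)$ for $\lambda>0$. The term with $A_X(0)$ is negligible by Eqs.~(\ref{B}) and (\ref{shift}), because $\int_0^{y_*}E_\pi$ and $\int_0^{y_*}2I$ both exceed $S/2$.

In the other terms, move the two half-lines up to ${\rm Im}\,\lambda=y_*$. By Eqs.~(\ref{me}) and (\ref{B}), the horizontal parts are at most $L^C\exp(-\tau\int_0^{y_*}E_\pi)$. On the vertical parts, the contribution of $V_{kX}^+-V_{kX}^-$ is at most $L^Ce^{-S_0\tau/2}$. Both are negligible, and what is left is
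\begin{equation}
i\tau^2\sum_X\int_0^{y_*}dy\,\chi V_{kX}^-(iy)\,A_X(y).
\label{second}
\end{equation}
By Eqs.~(\ref{kin}), (\ref{me}) and (\ref{shift}), we may replace $A_X(y)$ here by $A_X(y_*)$, or by $A_X(y_X)$ when $y_X<y_3$, with a negligible error.

The term $X$ is then at most
\[
L^C\exp\Big[-\tau\min_y\Big(\int_0^yE_\pi+\int_y^{y_*}\Omega_X\Big)\Big].
\]
The minimum equals $S/2$ only for two particles at $\pi$ and two holes at $0$. By compactness, all $X$ outside a fixed small neighborhood of this configuration are negligible. Inside it, since $V$ moves at most two fermions, $V_{kX}$ vanishes unless one particle of $X$ has momentum $k$. The other then has momentum $p=\pi+q_1+q_2-\zeta$, and $V$ takes $u_k,v_p$ to $u_{q_1},u_{q_2}$. With Eqs.~(\ref{saddle}) and (\ref{D}), the expression (\ref{second}) becomes
\begin{align}
&\frac{\tau^{3/2}}{L^2}\sum_{q_1,q_2}\int_0^{y_*}dy\,e^{-\tau\Phi}\Big[U\,(q_1-q_2)^2(k-p)\nonumber\\
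&\qquad\qquad+O\big(|q_1-q_2|/\tau+\tau^{-2}\big)\Big].
\label{laplace}
\end{align}
Here $U$ is smooth, nonzero and independent of $\tau$, and $\Phi=\int_0^yE_k+\int_y^{y_X}\Omega_X$.

For $\zeta=0$, the unique minimum of $\Phi$ is at $y=y_c$, $q_1=q_2=0$. To second order around this point,
\begin{align*}
\Phi={}&S/2+\kappa_0(y-y_c)^2+\kappa_1(q_1^2+q_2^2)\\
&+\kappa_2(q_1+q_2-\zeta)^2+\kappa_3\zeta^2 .
\end{align*}
We have $\kappa_0>0$ because $E_0$ decreases with $y$. The coefficients $\kappa_1$ and $\kappa_2$ are half the integrals over $[y_c,y_*]$ of the band curvatures $\alpha-\gamma/(2E_0)$ and $\alpha+\gamma/(2E_\pi)$. Both are positive, since $E_0\ge2\sqrt\gamma$ and $\alpha>\sqrt\gamma/2$.

For small $\zeta>0$ the minimum therefore remains unique and nondegenerate. It has $q_1=q_2$ by symmetry, and $0<q_1+q_2<\zeta$, so that $k-p\ne0$ there. Replacing the sum in Eq.~(\ref{laplace}) by an integral causes a relative error $O(\tau^C/L)$. Laplace's method shows that the first term in the bracket contributes a nonzero constant times $\tau^{-1}e^{-\tau\min\Phi}$. The remainder is smaller by a factor $O(\tau^{-1/2})$. Since $\min\Phi\to S/2$ as $\zeta\to0$, Eq.~(\ref{goal}) holds in this window too.

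This completes the proof of Eq.~(\ref{lower}) for the chain at every $\alpha<1/2$. For $\alpha\ge1/2$, Eqs.~(\ref{size}), (\ref{nf}) and (\ref{seed}) give
\begin{equation}
\sup_{|g|\le r}n=e^{-o(\tau)}\quad\text{for every }r>0 .
\label{fail}
\end{equation}
An exponential bound uniform over weak Ising couplings thus exists if and only if $\alpha<1/2$.

The difference from the free chain has a simple origin. Without interactions the occupation of each momentum is conserved, so only vertical transitions occur and $c(k)$ drops out \cite{cdd}. With interactions only the total number and momentum are conserved. These still protect the quench from a band that merely crosses zero energy. They do allow two pairs to tunnel together across the indirect gap, and when that process has the smaller action it wins at large $\tau$, despite its small prefactor. Note also that adding a constant to $c(k)$, which is a uniform field for the spins, leaves $S$ unchanged. This field commutes with every other term and can move a band through zero energy. It therefore gives interacting examples of exactly the kind requested in Ref.~\cite{cdd}, while Eq.~(\ref{chain}) shows that commutation is not needed.

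Our results determine the exponent in the limit of weak coupling, taken after the limits of large volume and slow driving. They do not give its corrections at finite $g$ or the prefactor of $n$. For $\alpha\ge1/2$, Eq.~(\ref{fail}) excludes a uniform exponential law but does not determine $n$ at a fixed coupling.

\begin{thebibliography}{99}
\bibitem{kz} T. W. B. Kibble, J. Phys. A {\bf 9}, 1387 (1976); W. H. Zurek, Nature {\bf 317}, 505 (1985).
\bibitem{qkz} W. H. Zurek, U. Dorner, and P. Zoller, Phys. Rev. Lett. {\bf 95}, 105701 (2005); A. Polkovnikov, Phys. Rev. B {\bf 72}, 161201(R) (2005); J. Dziarmaga, Phys. Rev. Lett. {\bf 95}, 245701 (2005).
\bibitem{cdd} D. Chowdhury, U. Divakaran, and A. Dutta, Phys. Rev. E {\bf 81}, 012101 (2010); arXiv:0906.1161.
\bibitem{ja} R. Jafari and A. Akbari, arXiv:2602.19865.
\bibitem{bdf} S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. {\bf 361}, 997 (2018); D. Monaco and S. Teufel, arXiv:1707.01852.
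\bibitem{bmy} S. Bachmann, M. Maier, and A. Young, arXiv:2612.35653.
\bibitem{dykhne} A. M. Dykhne, Sov. Phys. JETP {\bf 14}, 941 (1962); J. P. Davis and P. Pechukas, J. Chem. Phys. {\bf 64}, 3129 (1976); A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. (N.Y.) {\bf 208}, 299 (1991). For transitions through an intermediate level, see J.-T. Hwang and P. Pechukas, J. Chem. Phys. {\bf 67}, 4640 (1977).
\bibitem{oka} T. Oka and H. Aoki, Phys. Rev. B {\bf 81}, 033103 (2010).
\bibitem{ds} W. De Roeck and M. Salmhofer, arXiv:1712.00977.
\bibitem{glmp} R. L. Greenblatt, M. Lange, G. Marcelli, and M. Porta, arXiv:2211.16836.
\bibitem{lz} L. D. Landau, Phys. Z. Sowjetunion {\bf 2}, 46 (1932); C. Zener, Proc. R. Soc. London A {\bf 137}, 696 (1932).
\bibitem{norm} The exponent $\pi\Delta_0^2$ quoted in Ref.~\cite{cdd} corresponds to omitting the factor $1/2$ in Eq.~(\ref{ham}).
\bibitem{sw} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta {\bf 69}, 752 (1996); D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. {\bf 354}, 809 (2017).
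\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972). For time-dependent fermionic interactions, see B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. {\bf 717}, 93 (2018).
\bibitem{mmk} V. Mishra, S. R. Manmana, and S. Kehrein, arXiv:2402.17415.
\bibitem{tree} G. A. Battle and P. Federbush, Lett. Math. Phys. {\bf 8}, 55 (1984); K. Gawedzki and A. Kupiainen, Commun. Math. Phys. {\bf 102}, 1 (1985); A. Lesniewski, Commun. Math. Phys. {\bf 108}, 437 (1987). For the form used here, see G. Gentile and V. Mastropietro, Phys. Rep. {\bf 352}, 273 (2001).
\bibitem{ps} W. Pedra and M. Salmhofer, Commun. Math. Phys. {\bf 282}, 797 (2008).
\bibitem{levin} B. Ya. Levin, {\it Distribution of Zeros of Entire Functions} (American Mathematical Society, Providence, 1980), Chap.~I, Theorem~11.
\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407 (1961); M. Yamanaka, M. Oshikawa, and I. Affleck, Phys. Rev. Lett. {\bf 79}, 1110 (1997).
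\bibitem{olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~6.
\end{thebibliography}

\end{document}
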